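\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\J{\mathcal{J}}
\def\R{\mathcal{R}}
\def\T{\mathcal{T}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}
\def\Bin{\operatorname{Bin}}

\begin{document}

\title[Intersecting families without a short description]{The maximum size of a $t$-intersecting uniform family that has no short description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorems of Erd\H os--Ko--Rado, Hilton--Milner and Han--Kohayakawa begin a hierarchy in which smaller intersecting families need longer descriptions. We determine the rate at which these descriptions grow, for $t$-intersecting families of $\lfloor pn\rfloor$-subsets of an $n$-set with $0<p<1/2$. Every such family of density $\alpha$ is contained, apart from an $\eps$-fraction of its own members, in the union of a $t$-intersecting junta of bounded size and a family of density at most $\eps$ whose members can be recognized with $O(\alpha^{-\beta-\eps})$ adaptive queries. Here $\beta=\log(1-p)/\log\big(p/(1-p)\big)$, and this exponent is best possible for all $p$ and $t$.
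\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\binom{[n]}k$ be the collection of $k$-element subsets of $[n]$. A family $\F\subseteq2^{[n]}$ is \emph{$t$-intersecting} if $|A\cap B|\ge t$ for all $A,B\in\F$, not necessarily distinct. It is \emph{intersecting} if this holds with $t=1$. A \emph{star} consists of all $k$-sets through a fixed point. All logarithms are natural.

The three largest sizes of maximal intersecting families are given by the following theorems.

\begin{theorem}[The Erd\H os--Ko--Rado theorem~\cite{EKR}]\label{thm:EKR}
If $n\ge2k$ and $\F\subseteq\binom{[n]}k$ is intersecting, then $|\F|\le\binom{n-1}{k-1}$.
\end{theorem}

\begin{theorem}[The Hilton--Milner theorem~\cite{HM}]\label{thm:HM}
If $n>2k$ and $\F\subseteq\binom{[n]}k$ is intersecting and lies in no star, then $|\F|\le\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$.
\end{theorem}

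\begin{theorem}[Han and Kohayakawa~\cite{HK}]\label{thm:HK}
Let $k\ge4$ and $n>2k$. If $\F\subseteq\binom{[n]}k$ is intersecting and lies neither in a star nor in an extremal family for Theorem~\ref{thm:HM}, then
$|\F|\le\binom{n-1}{k-1}-\binom{n-k-1}{k-1}-\binom{n-k-2}{k-2}+2$.
\end{theorem}

Han and Kohayakawa asked how this sequence of results continues, in particular when $n$ is not much larger than $k$, and what happens for $t$-intersecting families. Further terms were found by Kostochka and Mubayi~\cite{KM}, Huang and Peng~\cite{HP} and Kupavskii~\cite{Kup}. For $t>1$, see Ahlswede and Khachatrian~\cite{AK} and Wen and Lv~\cite{WL}.

From now on we fix $0<p<1/2$ and put $q=1-p$ and $k=\lfloor pn\rfloor$. The \emph{density} of a family $\G\subseteq2^{[n]}$ is $|\G\cap\binom{[n]}k|/\binom nk$. The three bounds above all correspond to density $p-o(1)$, and Frankl's maximum degree theorem~\cite{Fr} reaches down to density $3p^2-2p^3$. At small densities there is no hope of listing the families. One can still ask how complicated they are, and two measures of complexity are in use. A family $\J\subseteq2^{[n]}$ is a \emph{$j$-junta} if, for some set $J$ of at most $j$ points, the membership of $A$ in $\J$ depends only on $A\cap J$. A family $\T\subseteq2^{[n]}$ has \emph{depth} at most $d$ if some strategy (a decision tree) decides whether an unknown set $A$ belongs to $\T$ by asking at most $d$ questions of the form ``is $i\in A$?''. Each question may depend on the earlier answers. Thus stars have depth~$1$, and $j$-juntas have depth at most~$j$.

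\begin{question}\label{q1}
How long a description does a $t$-intersecting family of a given density need? Equivalently, how dense can a $t$-intersecting family be if it cannot be described with $d$ questions?
\end{question}

For densities bounded away from zero, a qualitative answer is known. It originates in work of Dinur and Friedgut~\cite{DF}, and is due to Friedgut and Regev~\cite{FR} for $t=1$ and to Ellis, Keller and Lifshitz~\cite{EKL} in general.

\begin{theorem}[\cite{EKL,FR}]\label{thm:junta}
For all $t\ge1$ and $\eps>0$ there is $j$ such that, for large $n$, every $t$-intersecting $\F\subseteq\binom{[n]}k$ admits a $t$-intersecting $j$-junta $\J$ with $|\F\setminus\J|\le\eps\binom nk$.
\end{theorem}

The error in Theorem~\ref{thm:junta} is measured against all $k$-sets. To learn anything about a family of density $\alpha$ one must take $\eps<\alpha$, so Question~\ref{q1} is a question about bounds. The bound on $j$ in~\cite{FR} is of tower type. For $t=1$, two relaxations are known with polynomial bounds. In product spaces, Dinur, Friedgut and Regev~\cite{DFR} obtain a junta on $\eps^{-C}$ points that is only nearly intersecting (see~\cite[Theorem~2.1]{FR}). Alekseev and Filmus~\cite{AF} obtain an intersecting family of depth $O(\eps^{-C})$. Neither result determines the right power. Spread approximations~\cite{KZ} and global hypercontractivity~\cite{KLM} give strong bounds when $k/n$ is small, but for fixed $p$ they do not determine it either.

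We answer Question~\ref{q1} on the logarithmic scale, for every $p$ and $t$. The answer is governed by the number
\[
\beta=\beta(p)=\frac{\log q}{\log(p/q)},\qquad\text{so that}\qquad 1+\frac1\beta=\frac{\log p}{\log q}.
\]
The extremal families are a variant of a construction of Ellis, Kalai and Narayanan~\cite{EKN}.

\begin{definition}[$\R_m$]\label{def:run}
Let $m$ be large and $n\ge m+t$. Put $\ell=\lceil\log(m\log m)/\log(1/q)\rceil$ and $D=\{m+1,\dots,m+t-1\}$. Arrange $[m]$ in a cycle, and call any $\ell$ consecutive points of this cycle an \emph{arc}. A set $A$ has a \emph{run at $i\in[m]$} if $i\notin A$ and the arc $\{i+1,\dots,i+\ell\}$ lies in $A$. Let $\R_m$ consist of the $k$-sets that contain $D$, have exactly one run, and meet every arc.
\end{definition}

Any member of $\R_m$ meets the run of any other, so $\R_m$ is $t$-intersecting. We can now state our theorem.

\begin{theorem}\label{thm:main}
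Fix $0<p<1/2$ and $t\ge1$, and let $k=\lfloor pn\rfloor$.
\begin{itemize}
\item[$(i)$] For every $\eps>0$ there is $C=C(p,t,\eps)$ with the following property. If $\F\subseteq\binom{[n]}k$ is $t$-intersecting and has density $\alpha>0$, then there are a $t$-intersecting $C$-junta $\J$ and a family $\T$ of density at most $\eps$ and depth at most $C\alpha^{-\beta-\eps}$ such that
\[
|\F\setminus(\J\cup\T)|\le\eps|\F|.
\]
\item[$(ii)$] As $m\to\infty$, uniformly in $n\ge m+t$, the family $\R_m$ has density $m^{-1/\beta+o(1)}$. If $m$ is large, $\J$ is $t$-intersecting, $\T$ has density at most $p^t/4$, and both have depth at most $m/\log^2m$, then
\[
|\R_m\setminus(\J\cup\T)|\ge\tfrac13|\R_m|.
\]
\end{itemize}
\end{theorem}

The error in~$(i)$ is measured against $\F$ itself, and nothing is assumed about the size, the degrees or the maximality of~$\F$. The junta $\J$ plays the part of the star in Theorems~\ref{thm:EKR}--\ref{thm:HK}. The family $\T$ is a short test that almost all remaining members of $\F$ pass, and that almost all $k$-sets fail. Discarding $\T$ gives back Theorem~\ref{thm:junta}.

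The theorem may also be put in the extremal form of Theorem~\ref{thm:HK}. Say that $\F$ is \emph{$(d,\eps)$-simple} if all but $\eps|\F|$ of its members lie in the union of a $t$-intersecting $d$-junta and a family of depth at most $d$ and density at most~$\eps$.

\begin{corollary}\label{cor:ext}
Fix $0<\eps\le p^t/4$. Let $d\to\infty$ and $n\ge2d\log^3d$. The maximum size of a $t$-intersecting family in $\binom{[n]}k$ that is not $(d,\eps)$-simple is
\[
d^{\,1-\frac{\log p}{\log(1-p)}+o(1)}\binom nk .
\]
\end{corollary}

\begin{proof}
Take any $0<\eps'\le\eps$ and let $C=C(p,t,\eps')$. If $d\ge C$ and a family of density $\alpha$ is not $(d,\eps)$-simple, then $C\alpha^{-\beta-\eps'}>d$ by part~$(i)$. This gives the upper bound. For the lower bound, apply part~$(ii)$ with $m=\lceil d\log^3d\rceil$.
\end{proof}

The heart of the proof is a coupling, which produces disjoint values of any two sufficiently diffuse random sets (Proposition~\ref{prop:disjoint}). Several of its ingredients are borrowed. The passage from entropy contraction to hypercontractivity is due to Ahlswede and G\'acs~\cite{AG}. Coupling one coordinate at a time follows Marton~\cite{Ma}, and covering a set by a random set plus a small fragment is familiar from Park and Pham~\cite{PP}. We then grow a decision tree by entropy increments, in the spirit of~\cite{AF,FR,Jo}. The bounded junta comes from the removal lemma of~\cite{FR}.

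\section{Proof of the upper bound in Theorem~\ref{thm:main}}

We write $\mu_s$ for the law of a random set that contains each point independently with probability~$s$. For $X\subseteq[n]$ let $X_{<i}=X\cap[i-1]$. Relative entropy is denoted by $\mathrm D(\cdot\|\cdot)$, and for $a,b\in[0,1]$ we write $\mathrm D(a\|b)$ for the relative entropy of the corresponding Bernoulli laws. Pinsker's inequality states that $\mathrm D(a\|b)\ge2(a-b)^2$.

\subsection{Two inequalities}

Let $\xi$ and $\omega$ be random variables with finitely many values, each taken with positive probability. For a function $b$ of $\xi$, put $Tb=\E[b\mid\omega]$. We call $(\xi,\omega)$ \emph{$\kappa$-contracting} if
\[
\E[Tb\log Tb]\le\kappa\,\E[b\log b]\qquad\text{for all $b\ge0$ with $\E b=1$.}
\]
In other words, the channel from $\xi$ to $\omega$ contracts relative entropy by the factor~$\kappa$. The next lemma is essentially in~\cite{AG}, and we include its short proof.

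\begin{lemma}\label{lem:hyp}
Let $0<\kappa_0<\kappa\le1$, and let $(\xi,\omega)$ be $\kappa_0$-contracting. For all sufficiently small $\lambda>0$, the following holds for every $n$. If $(\xi_i,\omega_i)$, $i\in[n]$, are independent copies of $(\xi,\omega)$, $b\ge0$ is a function of $\xi_1,\dots,\xi_n$, and $Tb=\E[b\mid\omega_1,\dots,\omega_n]$, then
\[
\|Tb\|_{1+\lambda}\le\|b\|_{1+\kappa\lambda}.
\]
\end{lemma}

\begin{proof}
Since $1\le1+\kappa\lambda\le1+\lambda$, the inequality tensorizes by Minkowski's inequality in the usual way. So let $n=1$ and $\E b=1$. Then $b$ and $Tb$ take values in $[0,B]$, where $1/B$ is the least probability of a value of~$\xi$. On this interval we have $y\log^2y\le(y-1)^2\le2B(y\log y-y+1)$. Taylor's theorem therefore gives, for $\lambda\le1$,
\[
y^{1+\lambda}\le y+\lambda y\log y+B^2\lambda^2(y\log y-y+1).
\]
If also $(1+B^2\lambda)\kappa_0\le\kappa$, then
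\[
\E(Tb)^{1+\lambda}\le1+\lambda(1+B^2\lambda)\E[Tb\log Tb]\le1+\kappa\lambda\,\E[b\log b]\le\E b^{1+\kappa\lambda}.
\]
The last quantity is at least $1$, and $\kappa\le1$, so the lemma follows.
\end{proof}

The exponent $\beta$ enters through the following computation.

\begin{lemma}\label{lem:Z}
Let $0<p<u<1$, and define $w$ by $u=w+(1-w)p$. Let $\xi$ and $\xi'$ be independent Bernoulli variables with means $p$ and $w$, and let $\omega=\max\{\xi,\xi'\}$. Then $(\xi,\omega)$ is $\kappa_0$-contracting, where $\kappa_0=\log u/\log p$.
\end{lemma}

\begin{proof}
For $a\in[0,1]$ put $v=w+(1-w)a$ and $\psi(a)=\kappa_0\mathrm D(a\|p)-\mathrm D(v\|u)$. We must show that $\psi\ge0$. We have $\psi(p)=\psi'(p)=\psi(1)=0$. Since $1-v=(1-w)(1-a)$,
\[
\psi''(a)=\frac{\kappa_0w-(1-w)(1-\kappa_0)a}{av(1-a)}.
\]
The numerator is strictly decreasing in $a$. Hence, for some $a_0\in[0,1]$, the function $\psi$ is convex on $[0,a_0]$ and strictly concave on $[a_0,1]$. If $a_0\le p$ then $\psi(1)<0$, so $a_0>p$. Convexity now gives $\psi\ge0$ on $[0,a_0]$, and concavity gives $\psi\ge0$ on $[a_0,1]$.
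\end{proof}

\subsection{Finding disjoint sets}

A random set $X\subseteq[n]$ is \emph{$(M,\delta)$-diffuse at bias $p$} if $\P(X=A)\le M\mu_p(A)$ for every $A\subseteq[n]$, and
\[
\E\Big[\big(\P(i\in X\mid X\setminus\{i\})-p\big)^2\Big]\le\delta\qquad\text{for every }i\in[n].
\]

\begin{proposition}\label{prop:disjoint}
Let $0<p<1/2$ and $0<\gamma<1/\beta(p)$. There is $\delta_0>0$ such that the following holds for all $0<\delta\le\delta_0$ and all~$n$. If $X,X'\subseteq[n]$ are both $(\delta^{-\gamma},\delta)$-diffuse at bias~$p$, then there are disjoint sets $A$ and $A'$ with $\P(X=A)>0$ and $\P(X'=A')>0$.
\end{proposition}

We first choose the constants. Since $(1+\gamma)\log q/\log p<1$, we can fix $u\in(1/2,q)$ and $\kappa$ with
\[
\frac{\log u}{\log p}<\kappa<\frac1{1+\gamma}.
\]
Define $w$ as in Lemma~\ref{lem:Z}. Note that $p<1-u<1/2$. So we can fix $\zeta>0$ so small that the numbers
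\[
s=u+\zeta,\qquad r=\frac pu+\zeta,\qquad p_1=rs,\qquad p_2=1-s
\]
satisfy $r<1$ and $0<p_1<p_2<1/2$. Throughout this subsection $M=\delta^{-\gamma}$, and the letters $C$ and $c$ denote positive constants that depend only on $p$ and~$\gamma$.

\begin{fact}\label{fact:dom}
Let $Y\subseteq[n]$ be a random set, let $G$ be a random variable with finitely many values, and let $0<a<1$. Put $\tau_i=\P(i\in Y\mid G,Y_{<i})$. From $Y$, $G$ and fresh independent randomness, one can construct a set $Y^*$ that has law $\mu_a$, is independent of $G$, and satisfies $Y\setminus Y^*\subseteq\{i:\tau_i>a\}$.
\end{fact}

\begin{proof}
Let $U_1,\dots,U_n$ be independent and uniform in $[0,1]$. If $\tau_i\le a$, put $i$ in $Y^*$ when $i\in Y$ or $U_i<(a-\tau_i)/(1-\tau_i)$. If $\tau_i>a$, put $i$ in $Y^*$ when $U_i<a$. The variables $G$, $Y_{<i}$ and $U_1,\dots,U_{i-1}$ determine $Y^*_{<i}$, and given them the event $i\in Y^*$ has probability~$a$.
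\end{proof}

The next lemma says that $X$ can avoid a typical set of density $p_2$, while being almost covered by a typical set of density~$p_1$.

\begin{lemma}\label{lem:couple}
Let $\delta$ be small enough, and let $X$ be $(M,\delta)$-diffuse at bias~$p$. Then $X$ can be coupled with random sets $R\subseteq S$ and $K$ so that the following hold.
\begin{itemize}
\item[$(a)$] Independently for each $i$, we have $i\in R$ with probability $p_1$ and $i\notin S$ with probability~$p_2$.
\item[$(b)$] With probability at least $3/4$, we have $X\subseteq S$ and $X\subseteq R\cup K$.
\item[$(c)$] $\P(i\in K)\le C\delta$ for every $i$, and $\E|K|\le C\log(1/\delta)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ have law $\mu_w$ and be independent of $X$, and put $Z=X\cup W$. For comparison, let $x$ have law $\mu_p$ and be independent of $W$, and put $z=x\cup W$. Then $z$ has law~$\mu_u$. We write $\E_0$ for expectation with respect to $(x,z)$, and $Tb=\E_0[b(x)\mid z]$. Let $h\le M$ be the density of the law of $X$ with respect to~$\mu_p$. In particular, $\mathrm D(X\|\mu_p)\le\log M$.

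\medskip\noindent\textbf{Step 1.} \emph{Let $\tau_i=\P(i\in Z\mid Z_{<i})$. With probability at least $3/4$, we have $\tau_i\le s$ for all~$i$.}

Put $\pi_i=\P(i\in X\mid X_{<i})$. Jensen's inequality gives $\E(\pi_i-p)^2\le\delta$. The chain rule and Pinsker's inequality give $\sum_i\E(\pi_i-p)^2\le\frac12\log M$. Let $E_i$ be the event $\pi_i>p+\zeta/2$, and let $e_i=\P(E_i)$. Then
\begin{equation}\label{eq:ei}
e_i\le C\delta\qquad\text{and}\qquad\sum_ie_i\le C\log(1/\delta).
\end{equation}
Since $Z_{<i}$ is a function of $X_{<i}$ and $W_{<i}$,
\[
\tau_i=u+(1-w)\,\E[\pi_i-p\mid Z_{<i}]\le u+\zeta/2+\P(E_i\mid Z_{<i}).
\]
So $\tau_i>s$ implies $\P(E_i\mid Z_{<i})>\zeta/2$.

Regard $E_i$ as a family of possible values of $X$, and put
\[
b_i=h\mathbf 1_{E_i},\qquad g_i=\E_0[h(x)\mid z_{<i}],\qquad f_i=\E_0[b_i(x)\mid z_{<i}].
\]
Then $g_i$ is the density of the law of $Z_{<i}$ with respect to that of $z_{<i}$, and $\P(E_i\mid Z_{<i})=f_i(Z)/g_i(Z)$. Splitting according to the first $i$ with $g_i(Z)<1/8$, we see that such an $i$ exists with probability at most~$1/8$.

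By Lemmas~\ref{lem:hyp} and~\ref{lem:Z}, we may fix $\lambda>0$ for which $\|Tb\|_{1+\lambda}\le\|b\|_{1+\kappa\lambda}$ holds for all $b\ge0$. We take $\lambda$ so small that also $\gamma\kappa(1+\lambda)<1-\kappa$. Now
\[
\P\big(\tau_i>s,\ g_i(Z)\ge\tfrac18\big)
\le\E_0\big[g_i\mathbf 1_{\{f_i>\zeta g_i/2,\ g_i\ge1/8\}}\big]
\le\frac2\zeta\,\E_0\big[f_i\mathbf 1_{\{f_i>\zeta/16\}}\big]
\le C\,\E_0f_i^{1+\lambda}.
\]
The function $f_i$ is a conditional expectation of $Tb_i$, and $\E_0b_i^{1+\kappa\lambda}\le M^{\kappa\lambda}e_i$. Hence
\[
\E_0f_i^{1+\lambda}\le\big(M^{\kappa\lambda}e_i\big)^{\frac{1+\lambda}{1+\kappa\lambda}}
=e_i\big(M^{\kappa(1+\lambda)}e_i^{1-\kappa}\big)^{\frac\lambda{1+\kappa\lambda}}\le Ce_i\delta^c,
\]
where the last step uses~\eqref{eq:ei} and the choice of~$\lambda$. The sum of these bounds over $i$ is at most $C\delta^c\log(1/\delta)$, which is less than $1/8$ when $\delta$ is small. This completes Step~1.

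\medskip\noindent\textbf{Step 2.} \emph{The construction.}

Apply Fact~\ref{fact:dom} to $Y=Z$, with $G$ constant and $a=s$, and call the resulting set~$S$. By Step~1, we have $X\subseteq Z\subseteq S$ with probability at least $3/4$. Since $S$ is built from $Z$ and fresh randomness,
\[
r_i:=\P(i\in X\mid Z,S,X_{<i})=\P(i\in X\mid Z,X_{<i}).
\]
Next apply Fact~\ref{fact:dom} to $Y=X$, with $G=(Z,S)$ and $a=r$. We obtain a set $X^*$ with law $\mu_r$ that is independent of~$S$. Put
\[
R=X^*\cap S\qquad\text{and}\qquad K=\{i:r_i>r\}.
\]
Then $(a)$ holds. Since $X\subseteq X^*\cup K$, so does~$(b)$.

\medskip\noindent\textbf{Step 3.} \emph{The set $K$.}

If $i\notin Z$ then $r_i=0$. If $i\in Z$, Bayes' rule gives $r_i=\varphi(\tilde\pi_i)$, where
\[
\tilde\pi_i=\P(i\in X\mid Z\setminus\{i\},X_{<i})\qquad\text{and}\qquad\varphi(y)=\frac y{y+w(1-y)}.
\]
We have $\varphi(p)=p/u$ and $0\le\varphi'\le1/w$. So $i\in K$ implies $\tilde\pi_i>p+w\zeta$. Moreover, $\tilde\pi_i$ is a conditional expectation of $\P(i\in X\mid X\setminus\{i\})$. Therefore $\P(i\in K)\le\delta/(w\zeta)^2$.

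Finally, given $z$, the set $x$ keeps each point of $z$ independently with probability $p/u$. The law of $(X,Z)$ has density $h\le M$ with respect to that of $(x,z)$. By the chain rule and Pinsker's inequality,
\[
\log M\ge\sum_i\E\Big[\mathbf 1_{\{i\in Z\}}\,\mathrm D\big(r_i\,\|\,p/u\big)\Big]\ge2\zeta^2\,\E|K|.
\]
This proves~$(c)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disjoint}]
Lemma~\ref{lem:couple} gives joint laws for $(X,R,S,K)$ and for $(X',R',S',K')$. Encode $(R,S)$ by a vector $\omega$, where $\omega_i$ is \emph{own} if $i\in R$, \emph{free} if $i\in S\setminus R$, and \emph{barred} if $i\notin S$. Encode $(R',S')$ by $\omega'$ in the same way. Put $c_0=(p_2-p_1)/2$. Choose the pairs $(\omega_i,\omega'_i)$ independently, according to the following table.
\[
\begin{array}{c|ccc}
&\text{own}&\text{free}&\text{barred}\\\hline
\text{own}&0&0&p_1\\
\text{free}&0&1-2p_1-3c_0&c_0\\
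\text{barred}&p_1&c_0&c_0
\end{array}
\]
The entries are non-negative because $p_1<p_2<1/2$, and both marginals agree with~$(a)$. Given $(\omega,\omega')$, choose $(X,K)$ from its conditional law given $\omega$. Independently, choose $(X',K')$ from its conditional law given~$\omega'$.

With probability at least $1/2$, the inclusions in~$(b)$ hold for both $X$ and~$X'$. In that case a point of $X\cap X'$ is barred for neither, so by the table it is free for both. It therefore lies in $K\cap K'$. Thus it suffices to prove that $\E|K\cap K'|<1/2$.

Whatever the value of $\omega_i$, the variable $\omega_i'$ is barred with conditional probability at least~$c_0$. So the channel from $\omega_i$ to $\omega_i'$ is a mixture of a constant channel, with weight $c_0$, and some other channel. By the convexity of relative entropy and the data processing inequality, $(\omega_i,\omega_i')$ is $(1-c_0)$-contracting. Apply Lemma~\ref{lem:hyp} with $\kappa'=1-c_0/2$ in place of $\kappa$, and let $\lambda'$ be an admissible value of~$\lambda$.

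Put $\phi_i=\P(i\in K\mid\omega)$ and $\phi_i'=\P(i\in K'\mid\omega')$. These functions take values in $[0,1]$; let $k_i$ and $k_i'$ be their means. By H\"older's inequality and Lemma~\ref{lem:hyp},
\[
\P(i\in K\cap K')=\E\big[\E[\phi_i\mid\omega']\,\phi_i'\big]
\le\|\phi_i\|_{1+\kappa'\lambda'}\,\|\phi_i'\|_{(1+\lambda')/\lambda'}\le(k_i+k_i')^{1+c},
\]
where $c=\frac1{1+\kappa'\lambda'}-\frac1{1+\lambda'}>0$. Now $(c)$ gives $\E|K\cap K'|\le C\delta^c\log(1/\delta)$, which is less than $1/2$ when $\delta$ is small.
\end{proof}

\subsection{Thin families}

A \emph{random disjoint pair} $(x,y)$ of subsets of a set $N$ is obtained as follows. Independently, each point goes to $x$ with probability $p$, to $y$ with probability $p$, and to neither otherwise. For $\A,\B\subseteq2^N$ let $e(\A,\B)=\P(x\in\A,\ y\in\B)$. We use the following removal lemma.

\begin{theorem}[{Friedgut and Regev~\cite[Theorem~7.1]{FR}}]\label{thm:FR}
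For every $\eps>0$ there are $j$ and $\theta>0$, depending only on $p$ and $\eps$, such that every $\G\subseteq2^N$ with $e(\G,\G)\le\theta$ admits an intersecting $j$-junta $\J$ with $\mu_p(\G\setminus\J)\le\eps$.
\end{theorem}

We need it for two families. If $e(\A,\B)\le\theta$, add two new points $a$ and $b$ to $N$, and let $\G=\{A\cup\{a\}:A\in\A\}\cup\{B\cup\{b\}:B\in\B\}$. Then $e(\G,\G)=2p^2e(\A,\B)\le\theta$. Theorem~\ref{thm:FR}, applied with error $pq\eps$, gives the following.

\begin{fact}\label{fact:cross}
For every $\eps>0$ there are $j$ and $\theta>0$ such that, whenever $e(\A,\B)\le\theta$, there are $j$-juntas $\A'$ and $\B'$ with $\mu_p(\A\setminus\A')\le\eps$ and $\mu_p(\B\setminus\B')\le\eps$ such that every member of $\A'$ meets every member of~$\B'$.
\end{fact}

For $\G\subseteq2^{[n]}$ and $P\subseteq J\subseteq[n]$, let $\G_{J,P}=\{A\setminus J:A\in\G,\ A\cap J=P\}$, a family on $[n]\setminus J$. We say that $\G$ is \emph{$(j,\theta)$-thin} if
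\[
e(\G_{J,P},\G_{J,P'})\le\theta\qquad\text{whenever $|J|\le j$, \ $P,P'\subseteq J$ \ and \ $|P\cap P'|<t$.}
\]

\begin{lemma}\label{lem:thin}
For every $\eps>0$ there are $j$ and $\theta>0$, depending only on $p$, $t$ and $\eps$, such that every $(j,\theta)$-thin family $\G$ admits a $t$-intersecting $j$-junta $\J$ with $\mu_p(\G\setminus\J)\le\eps$.
\end{lemma}

\begin{proof}
We prove by induction on $s\le t$ that the statement holds with an $s$-intersecting junta. For $s=0$, take $\J=2^{[n]}$. Let $s<t$, and let $\J_0$ be an $s$-intersecting junta on a set $J$ with $|J|\le j_0$ and $\mu_p(\G\setminus\J_0)\le\eps/2$.

Consider an ordered pair $(P,P')$ of subsets of $J$ that belong to $\J_0$ and satisfy $|P\cap P'|=s$. If $j\ge j_0$ and $\theta$ is small enough, Fact~\ref{fact:cross} applies to $\G_{J,P}$ and $\G_{J,P'}$ with error $\eps/4^{j_0+1}$. It yields juntas $\A_{P,P'}$ and $\B_{P,P'}$ of bounded size. Delete from $\J_0$ each set $A$ with $A\cap J=P$ and $A\setminus J\notin\A_{P,P'}$. Delete also each set $A$ with $A\cap J=P'$ and $A\setminus J\notin\B_{P,P'}$.

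There are at most $4^{j_0}$ such pairs. After treating all of them, we are left with an $(s+1)$-intersecting junta of bounded size. The members of $\G$ that were deleted have measure at most $\eps/2$ in total.
\end{proof}

\subsection{Restrictions}

It remains to place almost all of $\F$ inside a thin family of small depth. Let $\eps<1$, $\F$ and $\alpha$ be as in Theorem~\ref{thm:main}$(i)$. Take $j$ and $\theta$ from Lemma~\ref{lem:thin}, applied with $\eps/2$, and put
\[
H=\Big\lceil\frac4{\theta p^j}\Big\rceil,\qquad\eta=\frac\eps H,\qquad\gamma=\frac1{\beta+\eps/2}.
\]
Fix $\sigma>0$ so small that $p_*=\sigma+(1-\sigma)p$ satisfies $p_*<1/2$ and $\gamma<1/\beta(p_*)$. From now on, constants depend only on $p$, $t$ and~$\eps$.

Let $X$ be a uniformly random member of $\F$, and let $x$ have law~$\mu_p$. The law of $X$ has density
\[
h=\frac{\mathbf 1_\F}{\alpha\,\P(|x|=k)}
\]
with respect to~$\mu_p$. For $U\subseteq[n]$ put $h_U=\E[h(x)\mid x\cap U]$. We use the standard estimates $\P(|x|=k)\ge c/\sqrt n$ and $\max_i\P(\Bin(m,a)=i)\le C_a/\sqrt{m+1}$. They give
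\begin{equation}\label{eq:hU}
h_U\le\frac C\alpha\sqrt{\frac n{n-|U|+1}}.
\end{equation}

A \emph{restriction} is a pair $\rho=(Q,P)$ with $P\subseteq Q\subseteq[n]$. Put
\[
L(\rho)=\frac{\P(X\cap Q=P)}{\P(x\cap Q=P)},
\]
and call $\rho$ \emph{light} if $L(\rho)<\eta$. Let $V\subseteq[n]$ have law $\mu_{1-\sigma}$ and be independent of $X$ and~$x$. For $i\notin Q$ and $L(\rho)>0$, define
\[
\pi_i=\P\big(i\in X\mid V,\ X\cap((Q\cup V)\setminus\{i\})\big),\qquad
a_i(\rho)=\E\big[(\pi_i-p)^2\mid X\cap Q=P\big].
\]
Our potential function is
\[
\Psi(\rho)=\E\big[h_{Q\cup V}\log h_{Q\cup V}\mid x\cap Q=P\big].
\]

\begin{lemma}\label{lem:energy}
There is a constant $C_1\ge1$ such that the following hold for every $\rho=(Q,P)$.
\begin{itemize}
\item[$(a)$] If $|Q|\le n/2$, then $-1\le\Psi(\rho)\le L(\rho)\log(C_1/\alpha)$.
\item[$(b)$] Let $i\notin Q$, and extend $\rho$ to $Q\cup\{i\}$ by adding $i$ to $P$ with probability~$p$. Then the expected value of $L$ does not change, and that of $\Psi$ increases by at least $2\sigma L(\rho)a_i(\rho)$. (This is read as $0$ if $L(\rho)=0$.)
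\end{itemize}
\end{lemma}

\begin{proof}
The lower bound in~$(a)$ holds because $y\log y\ge-1$. For each value of $V$, the mean of $h_{Q\cup V}$ given $x\cap Q=P$ is $L(\rho)$. The variable $m=n-|Q\cup V|$ has law $\Bin(n-|Q|,\sigma)$, so $\E[n/(m+1)]\le2/\sigma$. The upper bound now follows from~\eqref{eq:hU} and Jensen's inequality.

In~$(b)$, the claim about $L$ is clear. If $i\in V$, then $h_{Q\cup V}$ is unaffected by the extension. If $i\notin V$, which has probability $\sigma$, then $h_{Q\cup V}$ is multiplied by $\pi_i/p$ when $i\in x$ and by $(1-\pi_i)/q$ when $i\notin x$. Hence the expected increase in $\Psi$ is exactly
\[
\sigma L(\rho)\,\E\big[\mathrm D(\pi_i\|p)\mid X\cap Q=P\big],
\]
and Pinsker's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:irregular}
There is a constant $c_1>0$ such that the following holds with $\delta=c_1\alpha^{1/\gamma}$. Let $n\ge4/p$ and $|Q|\le pn/2$. Suppose that neither $\rho=(Q,P)$ nor $\rho'=(Q,P')$ is light, and that $|P\cap P'|<t$. Then $\max\{a_i(\rho),a_i(\rho')\}>\delta$ for some $i\notin Q$.
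\end{lemma}

\begin{proof}
Suppose not. Let $N=[n]\setminus Q$, condition on $X\cap Q=P$, and put $X^+=N\cap(X\cup V^c)$. The corresponding set $x^+=N\cap(x\cup V^c)$ has law~$\mu_{p_*}$. The density of the law of $X^+$ with respect to $\mu_{p_*}$, at a set $Y\subseteq N$, is
\[
\frac{\E[h(x)\mid x\cap Q=P,\ x^+=Y]}{L(\rho)}
\le\frac{\P\big(\Bin(|Y|,p/p_*)=k-|P|\big)}{\eta\,\alpha\,\P(|x|=k)}.
\]
The numerator on the right vanishes unless $|Y|\ge k-|P|\ge pn/4$. So this density is at most $C/\alpha$, which is at most $\delta^{-\gamma}$ if $c_1$ is small. Next, for $i\in N$,
\[
\P(i\in X^+\mid X^+\setminus\{i\})-p_*=(1-\sigma)\big(\P(i\in X\mid X^+\setminus\{i\})-p\big).
\]
The set $X^+\setminus\{i\}$ is a function of $V$ and $X\cap(V\setminus\{i\})$. By Jensen's inequality, the left-hand side has mean square at most $a_i(\rho)\le\delta$.

Thus $X^+$ is $(\delta^{-\gamma},\delta)$-diffuse at bias~$p_*$, and so is the random set obtained in the same way from~$\rho'$. If $c_1$ is small, Proposition~\ref{prop:disjoint} gives disjoint values of these two random sets. Hence there are $A,A'\in\F$ with $A\cap Q=P$ and $A'\cap Q=P'$ that are disjoint outside~$Q$. Then $|A\cap A'|<t$, a contradiction.
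\end{proof}

\subsection{Building the decision tree}

With $\delta$ as in Lemma~\ref{lem:irregular}, put
\[
d=\bigg\lceil\frac{2\big(1+p^{-j}\log(C_1/\alpha)\big)}{\theta\sigma\eta\delta}\bigg\rceil.
\]
Since $1/\gamma=\beta+\eps/2$, we have $d\le C\alpha^{-\beta-\eps}$. The next lemma shows that a family which is not thin can be shrunk at almost no cost to~$\F$.

\begin{lemma}\label{lem:shrink}
Let $\G$ have depth at most $d_0$, where $j+2d_0+d\le pn/2$ and $n\ge4/p$. If $\G$ is not $(j,\theta)$-thin, then there is $\G'\subseteq\G$ of depth at most $j+2d_0+d$ such that
\[
\mu_p(\G')\le\mu_p(\G)-\theta p^j/4\qquad\text{and}\qquad|\F\cap(\G\setminus\G')|\le\eta|\F|.
\]
\end{lemma}

\begin{proof}
Choose $J$, $P$ and $P'$ that violate thinness. Let $x$ and $y$ be random sets with $x\cap J=P$ and $y\cap J=P'$ that form a random disjoint pair outside~$J$. Then $\P(x,y\in\G)>\theta$.

We expose $x$ and $y$ together on a growing set $Q$, and write $\rho=(Q,x\cap Q)$ and $\rho'=(Q,y\cap Q)$. Start with $Q=J$. First add to $Q$, one at a time, the points about which the strategy for $\G$ asks on input~$x$, and then those about which it asks on input~$y$. After that, repeat the following \emph{step} until one of $\rho,\rho'$ is light or $d$ steps have been made:
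\begin{center}
add to $Q$ the least $i\notin Q$ with $\max\{a_i(\rho),a_i(\rho')\}>\delta$.
\end{center}
Such an $i$ exists by Lemma~\ref{lem:irregular}, because $|x\cap y|=|P\cap P'|<t$.

Given the past, a newly exposed point lies in $x$ with probability~$p$, and it lies in $y$ with probability~$p$. By Lemma~\ref{lem:energy}$(b)$, the sum $L(\rho)+L(\rho')$ is a martingale, and it starts at no more than $2p^{-j}$. Also $\Psi(\rho)+\Psi(\rho')$ is a submartingale, whose conditional expected increase in each step is at least $2\sigma\eta\delta$. By Lemma~\ref{lem:energy}$(a)$, the expected number of steps is at most
\[
\frac{2+2p^{-j}\log(C_1/\alpha)}{2\sigma\eta\delta}\le\frac{\theta d}2.
\]
So $d$ steps are made with probability at most $\theta/2$. Hence, with probability at least $\theta/2$, we have $x,y\in\G$ and one of the final restrictions is light. The remaining argument is the same for $x$ as for $y$, so we may assume that
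\begin{equation}\label{eq:kill}
\P(x\in\G\text{ and the final $\rho$ is light})\ge\theta/4.
\end{equation}

Outside $J$ we can generate $y$ as $Y\setminus x$, where $Y$ has law $\mu_{p/q}$ and is independent of~$x$. Fix a value of $Y$ for which~\eqref{eq:kill} still holds. The exposure is now a deterministic strategy that asks questions about $x$ only. Let $\G'$ be obtained from $\G$ by removing every set $x$ with $x\cap J=P$ whose final restriction is light.

The family $\G'$ has depth at most $j+2d_0+d$. The event $x\cap J=P$ has $\mu_p$-measure at least~$p^j$, so~\eqref{eq:kill} gives the bound on~$\mu_p(\G')$. Finally, the possible final restrictions describe disjoint events. For a light one, the probability of its event under $X$ is at most $\eta$ times its probability under~$\mu_p$. So at most an $\eta$-fraction of $\F$ has been removed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(i)$]
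Put $d^*=2^{H+1}(j+d)\le C\alpha^{-\beta-\eps}$ and $c_2=\min\{p/2,\eps/6\}$.

Suppose first that $d^*>c_2n$. Then $n\le C'\alpha^{-\beta-\eps}$, and every family has depth at most~$n$. If $\alpha\le\eps$, take $\T=\F$ and $\J=\emptyset$. If $\alpha>\eps$, then $n$ is bounded, and we take $\J=\F$ and $\T=\emptyset$.

Now suppose that $d^*\le c_2n$. Since $d^*\ge4$, this gives $n\ge4/p$. Start with $\G=2^{[n]}$, and apply Lemma~\ref{lem:shrink} for as long as $\G$ is not $(j,\theta)$-thin. After $i$ rounds the depth is at most $(2^i-1)(j+d)$. Each round reduces $\mu_p(\G)$ by at least $\theta p^j/4$, so there are at most $H$ rounds, and the hypotheses of the lemma hold throughout. We end with a $(j,\theta)$-thin family $\G$ such that $|\F\setminus\G|\le H\eta|\F|=\eps|\F|$.

Lemma~\ref{lem:thin} gives a $t$-intersecting $j$-junta $\J$ such that $\T=\G\setminus\J$ satisfies $\mu_p(\T)\le\eps/2$. The depth of $\T$ is at most $d^*$, and $\F\setminus(\J\cup\T)\subseteq\F\setminus\G$.

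It remains to bound the density of~$\T$. We may assume that its strategy always asks about exactly $d^*$ distinct points. The outcome is a function of the sequence of answers. For a uniformly random $k$-set, the answers are distributed as $d^*$ draws without replacement from an urn with $k$ ones and $n-k$ zeros. By a theorem of Diaconis and Freedman~\cite[Theorem~4]{DiF}, drawing with replacement instead changes the probability of any event by at most $2d^*/n$. Replacing $k/n$ by $p$ changes it by at most a further $d^*/n$. So the density of $\T$ is at most $\mu_p(\T)+3d^*/n\le\eps$.
\end{proof}

\section{The sharpness in the theorem}

In this section we prove Theorem~\ref{thm:main}$(ii)$, using the notation of Definition~\ref{def:run}. We have
\[
\frac q{m\log m}<q^\ell\le\frac1{m\log m}\qquad\text{and}\qquad p^\ell=(q^\ell)^{1+1/\beta}.
\]
Hence $mq^\ell=o(1)$ and $mp^\ell=m^{-1/\beta+o(1)}$. Also $\ell^2/n=o(1)$. So a uniformly random $k$-set has any prescribed intersection with a given set of $O(\ell)$ points with $1+o(1)$ times the probability given by~$\mu_p$.

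\subsection{The size of $\R_m$}

Choose $i\in[m]$ uniformly at random. Then choose $A_1$ uniformly among the $k$-sets that contain $D$ and have a run at~$i$.

\begin{lemma}\label{lem:plant}
The law of $A_1$ is within total variation distance $o(1)$ of the uniform distribution on~$\R_m$. The density of $\R_m$ is $(1+o(1))\,mqp^{\ell+t-1}=m^{-1/\beta+o(1)}$.
\end{lemma}

\begin{proof}
Two runs of the same set occupy disjoint arcs. So $A_1$ has a second run with probability $O(mp^\ell)$. An arc missed by $A_1$ contains at least $\ell-1$ points on which we have not conditioned. So $A_1$ misses an arc with probability $O(mq^{\ell-1})$. Thus $\P(A_1\in\R_m)=1-o(1)$.

Let $N_1$ be the number of $k$-sets that contain $D$ and have a run at a given point. Then $N_1=(1+o(1))\,qp^{\ell+t-1}\binom nk$. Each member of $\R_m$ has exactly one run, so it equals $A_1$ with probability $1/(mN_1)$. Both claims follow.
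\end{proof}

\subsection{Few questions cannot find the run}

Let $A_0$ be uniformly distributed among the $k$-sets that contain~$D$.

\begin{lemma}\label{lem:hide}
If $\G$ has depth at most $2m/\log^2m$, then $\P(A_1\in\G)\le\P(A_0\in\G)+o(1)$.
\end{lemma}

\begin{proof}
Given $A_0$, choose uniformly at random a point $i\in[m]$, a point $a_0\notin A_0$, and distinct points $a_1,\dots,a_\ell\in A_0\setminus D$. Let $g$ be a permutation of $[n]$ that maps $a_v$ to $i+v$ (taken modulo~$m$) for $0\le v\le\ell$, and that fixes every point not of one of these two forms. We choose $g$ by a rule that depends only on $i,a_0,\dots,a_\ell$.

Given $i,a_0,\dots,a_\ell$, the set $A_0$ is uniform among the $k$-sets that contain $D\cup\{a_1,\dots,a_\ell\}$ and omit~$a_0$. Hence $g(A_0)$ has the same law as~$A_1$. Given $A_0$, each point is moved by $g$ with probability $O(\ell/m)$. So, with probability $1-O(\ell/\log^2m)=1-o(1)$, the permutation $g$ fixes every point about which the strategy for $\G$ asks on input~$A_0$. In that case the strategy receives the same answers for $g(A_0)$ as for~$A_0$.
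\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(ii)$]
The density of $\R_m$ was found in Lemma~\ref{lem:plant}. Take the $k$-sets in $\J$ that contain $D$, and remove $D$ from each. The resulting family is intersecting, so Theorem~\ref{thm:EKR} gives
\[
\P(A_0\in\J)\le\frac{k-t+1}{n-t+1}\le p<\frac12.
\]
Also $\P(A_0\in\T)\le(1+o(1))\,p^{1-t}\cdot p^t/4\le1/8+o(1)$. The family $\J\cup\T$ has depth at most $2m/\log^2m$. By Lemmas~\ref{lem:plant} and~\ref{lem:hide}, it contains at most a $(5/8+o(1))$-fraction of~$\R_m$, and this is less than $2/3$ for large~$m$.
\end{proof}

\section{Concluding remarks}

Corollary~\ref{cor:ext} determines the extremal size up to a factor $d^{o(1)}$, so unlike Theorems~\ref{thm:EKR}--\ref{thm:HK} it is not exact. The family $\R_m$ suggests that this factor may be a power of $\log d$. Our argument loses more, because of the fixed amounts of slack $\zeta$ and~$\sigma$.

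The questions that define $\T$ are asked adaptively. \emph{Does Theorem~\ref{thm:main}$(i)$ remain true if $\T$ must be a junta on $C\alpha^{-\beta-\eps}$ points?} By part~$(ii)$, no smaller exponent is possible. Our proof uses adaptivity in an essential way, since the point supplied by Lemma~\ref{lem:irregular} depends on what has already been exposed.

Finally, we have kept $k/n$ fixed. It would be interesting to have a version of Theorem~\ref{thm:main} that is uniform over all $n>2k$, and one in which $t$ grows with~$n$.

\begin{thebibliography}{99}

\bibitem{AG} R.~Ahlswede and P.~G\'acs, \emph{Spreading of sets in product spaces and hypercontraction of the Markov operator}, Ann. Probab. \textbf{4} (1976), 925--939.

\bibitem{AK} R.~Ahlswede and L.~H. Khachatrian, \emph{The complete nontrivial-intersection theorem for systems of finite sets}, J. Combin. Theory Ser. A \textbf{76} (1996), 121--138.

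\bibitem{AF} Y.~Alekseev and Y.~Filmus, \emph{Approximate polymorphisms of predicates}, arXiv:2506.12155.

\bibitem{DiF} P.~Diaconis and D.~Freedman, \emph{Finite exchangeable sequences}, Ann. Probab. \textbf{8} (1980), 745--764.

\bibitem{DF} I.~Dinur and E.~Friedgut, \emph{Intersecting families are essentially contained in juntas}, Combin. Probab. Comput. \textbf{18} (2009), 107--122.

\bibitem{DFR} I.~Dinur, E.~Friedgut, and O.~Regev, \emph{Independent sets in graph powers are almost contained in juntas}, Geom. Funct. Anal. \textbf{18} (2008), 77--97.

\bibitem{EKN} D.~Ellis, G.~Kalai, and B.~Narayanan, \emph{On symmetric intersecting families}, European J. Combin. \textbf{86} (2020), 103094.

\bibitem{EKL} D.~Ellis, N.~Keller, and N.~Lifshitz, \emph{Stability for the complete intersection theorem, and the forbidden intersection problem of Erd\H os and S\'os}, arXiv:1604.06135.

\bibitem{EKR} P.~Erd\H os, C.~Ko, and R.~Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{12} (1961), 313--320.

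\bibitem{Fr} P.~Frankl, \emph{Erd\H os--Ko--Rado theorem with conditions on the maximal degree}, J. Combin. Theory Ser. A \textbf{46} (1987), 252--263.

\bibitem{FR} E.~Friedgut and O.~Regev, \emph{Kneser graphs are like Swiss cheese}, Discrete Anal. (2018), Paper No.~2.

\bibitem{HK} J.~Han and Y.~Kohayakawa, \emph{The maximum size of a non-trivial intersecting uniform family that is not a subfamily of the Hilton--Milner family}, Proc. Amer. Math. Soc. \textbf{145} (2017), 73--87.

\bibitem{HM} A.~J.~W. Hilton and E.~C. Milner, \emph{Some intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2) \textbf{18} (1967), 369--384.

\bibitem{HP} Y.~Huang and Y.~Peng, \emph{Stability of intersecting families}, European J. Combin. \textbf{115} (2024), 103774.

\bibitem{Jo} C.~Jones, \emph{A noisy-influence regularity lemma for Boolean functions}, arXiv:1610.06950.

\bibitem{KLM} N.~Keller, N.~Lifshitz, and O.~Marcus, \emph{Sharp hypercontractivity for global functions}, arXiv:2307.01356.

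\bibitem{KM} A.~Kostochka and D.~Mubayi, \emph{The structure of large intersecting families}, Proc. Amer. Math. Soc. \textbf{145} (2017), 2311--2321.

\bibitem{Kup} A.~Kupavskii, \emph{Structure and properties of large intersecting families}, arXiv:1810.00920.

\bibitem{KZ} A.~Kupavskii and D.~Zakharov, \emph{Spread approximations for forbidden intersections problems}, Adv. Math. \textbf{445} (2024), 109653.

\bibitem{Ma} K.~Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory \textbf{32} (1986), 445--446.

\bibitem{PP} J.~Park and H.~T. Pham, \emph{A proof of the Kahn--Kalai conjecture}, J. Amer. Math. Soc. \textbf{37} (2024), 235--243.

\bibitem{WL} J.~Wen and B.~Lv, \emph{Structure of large $t$-intersecting families I: Stability for the Hilton--Milner--Frankl theorem}, arXiv:2608.14197.

\end{thebibliography}

\end{document}
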